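\documentclass[12pt]{article}
\usepackage{times}
\usepackage[a4paper,hmargin=1in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\clocal}{\textsc{CentLocal}}
\newcommand{\dlocal}{\textsc{DistLocal}}
\newcommand{\volume}{\textsc{Volume}}
\newcommand{\alg}{\textsc{alg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathsf{id}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\simu}{\mathit{sim}}
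\newcommand{\Pperm}{\Pi_{\mathrm{perm}}}
\newcommand{\Pkey}{\Pi_{\mathrm{key}}}

\begin{document}
\title{The Gap Above $\log^* n$:\\
A Tight Threshold for Derandomizing\\ Centralized Local Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many probes a centralized local algorithm needs in order to solve a
locally checkable problem on graphs of bounded degree, and we determine where the gap
above $\log^* n$ ends.

Every randomized algorithm with $o(\log n/\log\log n)$ probes can be replaced by a
deterministic, stateless algorithm with $O(\log^* n)$ probes, even if it uses shared
randomness and probes remote vertices. The previous threshold was $\sqrt{\log n}$. The
new threshold is optimal: we construct a problem of randomized probe complexity
$\Theta(\log n/\log\log n)$. This disproves the conjecture of Brandt, Grunau and
Rozho\v{n} that the gap extends to $\log n$. The main tool is a new sequential
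algorithm for the Lov\'asz Local Lemma.

We also construct a problem of deterministic volume complexity $\Theta(\log n)$. This
answers the question of Rosenbaum and Suomela whether any deterministic volume
complexity lies between $\omega(\log^* n)$ and $o(n)$.
\end{abstract}

\section{Introduction}

A \emph{local computation algorithm}~\cite{RTVX,ARVX} provides query access to a
solution of a problem on a huge graph. Given a vertex, it probes a small part of the
graph and returns the label of that vertex. Different queries share nothing but a
random seed, and yet their answers must fit together into one valid solution. We follow
Even, Medina and Ron~\cite{EMR} in calling this model \clocal, and in calling the
distributed model of Linial~\cite{Linial} \dlocal. Throughout, $n$ is the number of
vertices and the maximum degree $\Delta$ is a constant.

The first \clocal\ algorithms for maximal independent set were randomized and made
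polylogarithmically many probes. Even, Medina and Ron showed that $O(\log^* n)$ probes
suffice, with no randomness at all. Their method is to color the graph locally and then
simulate a greedy algorithm in the order of the colors. It also applies to maximal
matching and to $(\Delta+1)$-coloring. All three are \emph{locally checkable labeling}
problems (LCLs)~\cite{NS}: a labeling is valid if it looks valid in every ball of some
constant radius.

How much more can be done with more probes and with randomness? Brandt, Grunau and
Rozho\v{n}~\cite{BGR} proved that for LCLs the answer is ``nothing'' as long as the
number of probes is $o(\sqrt{\log n})$. At $\Theta(\log n)$ probes new problems, such as
sinkless orientation, do become solvable. They conjectured that there is nothing in
between~\cite[Conjecture~1.3]{BGR}. We show that the true threshold is
$\log n/\log\log n$.

\subsection{On the relation between \clocal, \volume\ and \dlocal}
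A \clocal\ algorithm has two resources that a distributed algorithm lacks. It can probe
any vertex by naming its identifier, and all queries see the same random seed. The
\volume\ model of Rosenbaum and Suomela~\cite{RS} removes both: probes must follow edges
from the queried vertex, and random bits are private to vertices. A \volume\ algorithm
with $t$ probes is therefore both a \clocal\ algorithm with $t$ probes and a distributed
algorithm with $O(t)$ rounds. Our gap theorem starts from the strongest of the probe
models, randomized \clocal, and ends in the weakest, deterministic \volume.

Many randomized complexities between $\log n$ and $n$ are known~\cite{RS,Peng}. For
deterministic \volume\ algorithms, no LCL was known to have complexity between
$\omega(\log^* n)$ and $o(n)$. Rosenbaum and Suomela asked whether one exists.
Peng~\cite{Peng} identifies this question as a main obstacle to understanding the
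deterministic model.

\subsection{The Union Bound Technique}
The known speedup theorems~\cite{CKP,CP,BGR} take an algorithm designed for one fixed
size $N$ and run it on graphs of all sizes. Say it makes $t$ probes and errs with
probability $1/N$. The vertices need fake identifiers from $\{1,\dots,N\}$ on which the
algorithm never errs. To get them, one can color the graph so that vertices within
distance $O(t)$ have distinct colors, and map colors to identifiers by a random
function. There are $2^{\Theta(t)}$ colors, so an execution can meet $2^{\Theta(t^2)}$
color patterns. A union bound over the patterns requires $t=O(\sqrt{\log N})$.

Alternatively, one can fix the fake identifiers one at a time while controlling
conditional error probabilities. A vertex is relevant to $2^{\Theta(t)}$ executions, so
fixing it may multiply the error probability of one of them by $2^{\Theta(t)}$. An
execution reads $\Theta(t)$ vertices, and the loss is again $2^{\Theta(t^2)}$.

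\subsection{Our Contributions}

\paragraph{A local lemma for connected events.}
Put an independent random variable on each vertex, and consider bad events that depend
on connected sets of at most $q$ vertices. We show that if the events have probability
at most $2^{-Cq\log q}$, for a suitable $C=C(\Delta)$, then a greedy algorithm avoids
all of them, in whichever order it scans the vertices (Theorem~\ref{thm:lll}). The idea
is that a vertex does not protect the events directly. Each connected set records how
much \emph{its own} vertices have harmed the larger sets that contain it. This record is
a martingale, and it is protected in the same way by smaller sets. A set of $s$ vertices
then loses a factor $2^{O(s)}$ once for each of $O(1)$ pieces of half the size, rather
than once for each vertex.

\paragraph{Derandomization below $\log n/\log\log n$ probes.}
From the local lemma we obtain a dichotomy for all LCLs (Theorem~\ref{thm:gap} and
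Corollary~\ref{coro:gap}). Either the problem has a deterministic \volume\ algorithm
with $O(\log^* n)$ probes, or every randomized \clocal\ algorithm for it makes
$\Omega(\log n/\log\log n)$ probes. The deterministic algorithm that we construct is a
coloring followed by a greedy scan and a constant-radius rule. In this sense the method
of~\cite{EMR} solves every LCL that can be solved below the threshold.

\paragraph{A problem at the threshold.}
We construct an LCL of randomized \clocal\ complexity $\Theta(\log n/\log\log n)$
(Theorem~\ref{thm:perm}). With $O(\ell)$ probes, an algorithm can learn a permutation of
$\ell$ elements from the wiring of the graph, by noticing which identifiers coincide.
Our problem asks for one global permutation that is wired nowhere in the graph. A shared
random permutation succeeds as soon as $\ell!\gg n$.

\paragraph{An intermediate deterministic complexity.}
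We construct an LCL of deterministic \volume\ complexity $\Theta(\log n)$
(Theorem~\ref{thm:key}). Its algorithm exploits the fact that an identifier has only
$O(\log n)$ bits, and so can be written into the output along a short path.

\medskip\noindent
Both problems are defined on all graphs of the given maximum degree, without any promise
on the input.

\subsection{Detailed Comparison with Previous Work}

\paragraph{Comparison to previous gap theorems.}
Table~\ref{tab:gap} summarizes the results. The end of the gap is now known up to a
constant factor in the strongest model and in the weakest one. In the other two it is
known up to a factor of $\log\log n$. The deterministic \volume\ gap does extend to
$o(n)$ if algorithms must handle exponentially large identifiers~\cite{RS,BGR}.
Theorem~\ref{thm:key} shows that this fails for the standard polynomial range.

\begin{table}[htb]
\scriptsize\centering
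\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{Reducible to $O(\log^* n)$ probes}
 & \multicolumn{2}{c|}{Easiest known LCL above the gap}\\
\cline{2-5}
Model & Previous work & Here [Coro.~\ref{coro:gap}] & Previous work & Here\\
\hline\hline
rand.\ \clocal & $o(\sqrt{\log n})$~\cite{BGR} & $o\big(\frac{\log n}{\log\log n}\big)$
 & $\Theta(\log n)$~\cite{BGR}
 & $\Theta\big(\frac{\log n}{\log\log n}\big)$ [Thm.~\ref{thm:perm}]\\
rand.\ \volume & $o(\sqrt{\log n})$~\cite{BGR} & $o\big(\frac{\log n}{\log\log n}\big)$
 & $\Theta(\log n)$~\cite{RS} & ---\\
det.\ \clocal & $o(\sqrt{\log n})$~\cite{GHLMS,BGR} & $o\big(\frac{\log n}{\log\log n}\big)$
 & --- & $O(\log n)$ [Thm.~\ref{thm:key}]\\
det.\ \volume & $o(\log n)$~\cite{CKP,RS} & ---
 & $\Theta(n)$~\cite{RS,BGR} & $\Theta(\log n)$ [Thm.~\ref{thm:key}]\\
\hline
\end{tabular}
\caption{\small The gap above $\log^* n$ in the probe complexity of LCLs. Randomized
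algorithms err with probability at most $1/n$.}
\label{tab:gap}
\end{table}

Two ingredients of our reduction are known. Remote probes are removed by renaming the
vertices at random, as done by G\"o\"os et al.~\cite{GHLMS}. The errors of an algorithm
for a fixed size are treated as the bad events of a local lemma, as done by Chang and
Pettie~\cite{CP}.

\paragraph{Comparison to previous local lemmas.}
The Lov\'asz Local Lemma can be solved in $O(\log^* n)$ rounds if the events have
probability less than $2^{-d}$, where $d$ is the dependency degree~\cite{BMU,BGR20}; see
also~\cite{FG}. In our setting $d$ may be exponential in $q$. The closest result to ours
is the continuous local lemma of Bernshteyn~\cite{Bernshteyn}. It requires probability
less than $D^{-q}$ when each event depends on at most $q$ variables and each variable
affects at most $D$ events. For connected events this is $2^{-\Theta(q^2)}$, which again
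leads to $\sqrt{\log n}$.

\paragraph{Comparison to previous constructions.}
Balliu et al.~\cite{shared} showed that shared randomness helps with LCLs in the
distributed model, by comparing a global random bit string with local inputs. Our
problem at the threshold builds on their idea. What is new is that
$\Theta(\ell\log\ell)$ bits are compared using only $O(\ell)$ probes. To certify the
comparison we use one step of the color reduction of Cole and Vishkin~\cite{CV}. Running
automata on grid-like inputs, with exemptions where the input is malformed, is a
standard way to build LCLs~\cite{NS,newclasses}. We need a version whose probe overhead
is only linear in the side length.

\section{Preliminaries}

\subsection{Notations}
Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. A \emph{labeled graph} is a finite
simple graph of maximum degree at most $\Delta$, where $\Delta\ge2$. Each of its vertices
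has an input label from a finite set $\Sigma$ and an ordered list of its neighbors. An
induced subgraph $G[K]$ inherits the labels and the orders. A vertex set $K$ is
\emph{connected} if it is nonempty and $G[K]$ is connected. We write $B_r(v)$ for the
set of vertices within distance $r$ of $v$.

An \emph{LCL} $\Pi$ is given by $\Delta$, $\Sigma$, a finite set of output labels, a
radius $r$, and a list of allowed rooted labeled graphs with output labels. An output
labeling of $G$ is \emph{valid at $v$} if $G[B_r(v)]$, rooted at $v$ and equipped with
its output labels, is on the list up to isomorphism. It is \emph{valid} if it is valid
at every vertex. Labels on edges are covered by this definition, since a vertex can list
the labels of its incident edges. Constants in asymptotic notation may depend on $\Pi$.

\subsection{The \clocal\ Model}
An \emph{instance of size $n$} is a labeled graph whose vertices have the identifiers
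$1,\dots,n$. A \emph{probe} names an identifier, and it returns the input label of that
vertex and the ordered list of the identifiers of its neighbors. (Returning one neighbor
per probe changes all bounds by a constant factor.)

A \emph{\clocal\ algorithm for size $n$} receives a random seed $\omega$ and a queried
identifier. It makes at most $t$ adaptive probes and returns an output label. All
queries use the same seed, and nothing else is kept between queries. The algorithm has
\emph{error} $\delta$ if, on every instance of size $n$, the answers to all queries form
a valid labeling with probability at least $1-\delta$. Algorithms that keep a state but
are query order oblivious can be brought into this form~\cite{GHLMS}. The
\emph{randomized \clocal\ complexity} of $\Pi$ is the least $t=t(n)$ that is achievable
with error $1/n$.

\subsection{The \volume\ and \dlocal\ Models}
In these models the identifiers are distinct elements of $[n^a]$ for an arbitrary fixed
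integer $a\ge1$, and $n$ is known. A \volume\ algorithm may probe only the queried
vertex and vertices that appeared in earlier answers. In the randomized version, a probe
also reveals a private random string of the probed vertex.

A deterministic \dlocal\ algorithm with $T$ \emph{rounds} computes the output of $v$
from the answers to probes of all vertices in $B_T(v)$. Up to one round, this is the
usual message passing definition. A deterministic \volume\ algorithm with $t$ probes is
a \dlocal\ algorithm with $t$ rounds.

\subsection{Simulation of Sequential Algorithms}
A \emph{sequential algorithm of radius $k$}~\cite{EMR,GKM} scans the vertices in an
arbitrary order. On reaching $v$ it writes a record at $v$. The record is a function of
$G[B_k(v)]$ and of the records already written in this ball. We use the following
coloring algorithm, all of whose probes follow edges from the queried vertex.

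\begin{theorem}[{\cite[Section~3.1]{EMR}}]\label{thm:color}
On graphs of maximum degree $d$ with identifiers of $O(\log n)$ bits, a deterministic
stateless algorithm computes a proper coloring with $O(d^2)$ colors using
$O(d\log^* n+d^3)$ probes per query.
\end{theorem}

\begin{proposition}[{cf.~\cite[Section~4]{EMR}}]\label{prop:seq}
For every sequential algorithm of constant radius $k$, there is a deterministic \volume\
algorithm with $O(\log^* n)$ probes that returns the records of one run of the
sequential algorithm.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:color} to the graph that joins vertices at distance at most $k$
in $G$. This graph has constant degree, and a probe to it costs $O(1)$ probes to $G$. We
obtain $\chi=O(1)$ colors. Consider a run that scans the vertices by increasing color.
The record of $v$ depends only on records of smaller color in $B_k(v)$. Hence it is
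determined by the graph and the colors in $B_{k\chi}(v)$, a set of constant size.
\end{proof}

\section{A Local Lemma for Connected Events}\label{sec:lll}
This section presents the greedy algorithm on which the derandomization rests.

\paragraph{Terminology and Notation.}
Fix a graph $G$ of maximum degree at most $\Delta$ and an integer $q\ge1$. Let $\KK$ be
the family of connected sets of at most $q$ vertices. The variables $x_v$, $v\in V(G)$,
are independent and uniform in $[N]$. For each $K\in\KK$ we are given a \emph{bad event}
$E_K$ that is determined by $(x_v)_{v\in K}$. Put
\[
\lambda=2\Delta^2,\qquad c=(\Delta+1)\log\lambda+2,\qquad p_K=(2|K|)^{-c|K|}.
\]
We assume throughout this section that $\Pr[E_K]\le p_K$ for every $K\in\KK$.

A connected set of size $s$ that contains $v$ is the vertex set of a walk of length
$2(s-1)$ from $v$, namely a tour of a spanning tree. So there are at most
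$\Delta^{2(s-1)}$ such sets, and for every vertex $v$,
\begin{equation}\label{eq:count}
\sum_{L\in\KK:\,v\in L}\lambda^{-|L|}\le\sum_{s\ge1}2^{-s}=1 .
\end{equation}

\paragraph{Description of the Algorithm.}
Let $v_1,\dots,v_n$ be an arbitrary order of the vertices, and let
$V_i=\{v_1,\dots,v_i\}$. Step $i$ fixes $x_{v_i}$. Let $P_K^i$ be the probability of
$E_K$ conditioned on the values fixed on $V_i$. For $K\in\KK$ and $0\le i\le n$ we
define the \emph{potential}
\begin{equation}\label{eq:M}
M_K^i=1+\frac{P_K^i}{p_K}
 +\sum_{L\in\KK:\,L\supsetneq K}\lambda^{-|L|}\prod_{u\in K\cap V_i}\rho_L(u),
\end{equation}
where the \emph{ratio} of a set $L$ at a vertex $v_j\in L$ is
\begin{equation}\label{eq:rho}
\rho_L(v_j)=M_L^{j}\,/\,M_L^{j-1}.
\end{equation}
The potential of $K$ refers only to ratios of larger sets. So these definitions can be
evaluated by increasing $i$ and, for each $i$, by decreasing size of the set. All
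potentials are at least $1$. The product in~\eqref{eq:M} is the factor by which the
vertices of $K$ have changed the potential of $L$ so far. The algorithm, listed as
Algorithm~\ref{alg:fix}, enforces a single inequality in each step.

\begin{algorithm}[H]
\caption{Greedy avoidance of connected events.}\label{alg:fix}
\begin{algorithmic}[1]
\For{$i=1$ to $n$}
 \State For each $y\in[N]$, compute the ratios $\rho_K(v_i)$, $K\ni v_i$, that result
  from $x_{v_i}=y$.
 \State Set $x_{v_i}$ to the smallest $y$ for which $\rho_{\{v_i\}}(v_i)\le1$.
  \label{line:choose}
 \State Record at $v_i$ this value and the resulting ratios $\rho_K(v_i)$, $K\ni v_i$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lemma:mart}
Suppose that the values on $V_{i-1}$ have been fixed, and let $K\in\KK$.
\begin{enumerate}
\item If $v_i\notin K$, then $M_K^i=M_K^{i-1}$ for every value of $x_{v_i}$.
\item If $v_i\in K$ and $x_{v_i}$ is uniform in $[N]$, then $\mathbb E[\rho_K(v_i)]=1$.
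\end{enumerate}
In particular, the value sought in Line~\ref{line:choose} exists.
\end{lemma}
\begin{proof}
If $v_i\notin K$, then $P_K^i=P_K^{i-1}$ and $K\cap V_i=K\cap V_{i-1}$, so no term
of~\eqref{eq:M} changes.

We prove the second part by downward induction on $|K|$. We have
$\mathbb E[P_K^i]=P_K^{i-1}$. For each $L\supsetneq K$, step $i$ multiplies the term of
$L$ in~\eqref{eq:M} by $\rho_L(v_i)$, which has mean $1$ by the induction hypothesis.
Hence $\mathbb E[M_K^i]=M_K^{i-1}$.
\end{proof}

\begin{lemma}\label{lemma:bound}
At the end of Algorithm~\ref{alg:fix}, $\log M_K^n\le c|K|\log(2|K|)$ for every
$K\in\KK$.
\end{lemma}
\begin{proof}
By~\eqref{eq:count} and the assumption $\Pr[E_K]\le p_K$, every initial potential
satisfies $M_K^0\le3$. The first part of Lemma~\ref{lemma:mart} gives
\begin{equation}\label{eq:tele}
M_K^n=M_K^0\prod_{u\in K}\rho_K(u)\le3\prod_{u\in K}\rho_K(u).
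\end{equation}
We now use upward induction on $s=|K|$. If $s=1$, then Line~\ref{line:choose}
and~\eqref{eq:tele} give $M_K^n\le3\le2^c$.

Let $s\ge2$. A spanning tree of $G[K]$ has a vertex whose removal leaves components of
size at most $s/2$. This vertex and the components partition $K$ into connected sets
$J_1,\dots,J_m$, with $m\le\Delta+1$ and $|J_j|\le s/2$. Since $K\supsetneq J_j$, the
set $K$ contributes a term to the potential of $J_j$. All terms are nonnegative, so
\[
\prod_{u\in J_j}\rho_K(u)\le\lambda^{s}M_{J_j}^n .
\]
Substituting into~\eqref{eq:tele} and applying the induction hypothesis,
\begin{align*}
\log M_K^n&\le 2+(\Delta+1)s\log\lambda+\sum_{j=1}^m c|J_j|\log(2|J_j|)\\
&\le cs+cs\log s=cs\log(2s).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:lll}
If $\Pr[E_K]\le(2|K|)^{-c|K|}$ for every $K\in\KK$, then Algorithm~\ref{alg:fix} avoids
all bad events, for every order of the vertices. If each $E_K$ is specified by $G[K]$,
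then it is a sequential algorithm of radius $q$.
\end{theorem}
\begin{proof}
If $E_K$ holds at the end, then $P_K^n=1$, and so $M_K^n>1/p_K$. This contradicts
Lemma~\ref{lemma:bound}. Step $i$ involves only sets in $\KK$ that contain $v_i$,
together with the values and ratios recorded at their vertices. All these sets lie in
$B_q(v_i)$.
\end{proof}

\section{Deterministic Localization of Randomized Algorithms}\label{sec:gap}
We now turn a randomized \clocal\ algorithm for a single input size into an instance of
Theorem~\ref{thm:lll}.

\paragraph{Terminology and Notation.}
Let $\Pi$ be an LCL of radius $r$. Let \alg\ be a \clocal\ algorithm for $\Pi$ for size
$N$, with $t\ge1$ probes and error $\delta$. For a fixed seed and query, \alg\ is a
decision tree of depth at most $t$. We extend it by a default output to answer sequences
that occur in no instance. A ball of radius $r$ has at most $\Delta^{r+1}$ vertices. Put
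\[
q=\Delta^{r+1}(1+\Delta t).
\]

\paragraph{Simulation with fake identifiers.}
Let $H$ be a labeled graph of any size, and let $x:V(H)\to[N]$ be any function. We call
$x_w$ the \emph{name} of $w$. Fix an input label $\sigma_0\in\Sigma$. For a vertex $u$
and a seed $\omega$, we define an output label $\simu_\omega(H,x,u)$ as follows. We run
\alg\ with seed $\omega$ on the query $x_u$, and maintain a set of \emph{known}
vertices, initially $\{u\}$.
\begin{itemize}
\item A probe of the name of a known vertex $w$ is answered with the input label of $w$
and the names of its neighbors. These neighbors become known.
\item A probe of any other name is answered with ``isolated vertex with label
$\sigma_0$''.
\item As soon as two known vertices have the same name, we stop with a default output.
\end{itemize}
We say that $(H,x)$ \emph{fails} under $\omega$ if the labeling
$u\mapsto\simu_\omega(H,x,u)$ of $H$ is not valid.

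\begin{lemma}\label{lemma:witness}
If $(G,x)$ fails under $\omega$, then $(G[K],x|_K)$ fails under $\omega$ for some
connected set $K$ of at most $q$ vertices.
\end{lemma}
\begin{proof}
Suppose that the labeling is invalid at $v$. Let $K$ be the union of the final sets of
known vertices in the simulations for $u\in B_r(v)$. Each of these sets is connected,
contains $u$, and has at most $1+\Delta t$ vertices. So $K$ is connected, contains
$B_r(v)$, and has at most $q$ vertices.

A vertex whose neighbor list is read in one of these simulations has all its neighbors
in $K$, so it has the same list in $G[K]$. The simulations therefore proceed identically
in $G$ and in $G[K]$. The ball of radius $r$ around $v$ is also the same in both graphs.
Hence the labeling of $G[K]$ is invalid at $v$.
\end{proof}

\begin{lemma}\label{lemma:small}
Suppose that $N\ge4q$. Let $H$ have at most $q$ vertices, and let $x$ be a uniformly
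random function, independent of $\omega$. Then $(H,x)$ fails under $\omega$ with
probability at most $\delta+3q^3/N$.
\end{lemma}
\begin{proof}
The function $x$ is injective except with probability at most $q^2/N$. Condition on its
being injective. Let $H_x$ be the instance of size $N$ obtained by using the names as
identifiers, and adding an isolated vertex with label $\sigma_0$ for each unused name.
With probability at least $1-\delta$, \alg\ labels $H_x$ validly, and then the
restriction of this labeling to $H$ is valid.

Call a probe in a simulation a \emph{hit} if it is the name of a vertex of $H$ that is
not known at that time. A simulation without hits coincides with the run of \alg\ on
$H_x$. It remains to bound the probability of a hit.

Fix $\omega$ and $u$. Condition on the history of the simulation before some probe, and
on there having been no hit so far. The names of the unknown vertices then form a
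uniformly random injection into the names that have been neither probed nor given to a
known vertex. There are at least $N-q-t\ge N/2$ such names. So the probe is a hit with
probability at most $2q/N$. There are at most $q$ simulations with at most $t\le q$
probes each, and thus a hit occurs with probability at most $2q^3/N$.
\end{proof}

\begin{theorem}\label{thm:gap}
For every LCL $\Pi$ there is a constant $C$ with the following property. Suppose that
for one size $N$ there is a \clocal\ algorithm for $\Pi$ with $t\ge1$ probes and error
$\delta$, where
\[
\delta+1/N\le(2t)^{-Ct}.
\]
Then $\Pi$ has a deterministic \volume\ algorithm with $O(\log^* n)$ probes on graphs of
all sizes $n$.
\end{theorem}
\begin{proof}
A labeled graph on the vertex set $[h]$ is specified by a label and a list of at most
$\Delta$ neighbors for each vertex. So, up to isomorphism, the number of labeled graphs
with at most $q$ vertices is at most
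\[
S=q\big(|\Sigma|(q+1)^\Delta\big)^q .
\]
Since $q=O(t)$, we can choose $C$, depending only on $\Pi$, such that
$(2t)^{Ct}\ge4q^3S(2q)^{cq}$ for all $t\ge1$. Here $c$ is the constant of
Section~\ref{sec:lll}. The hypothesis then gives $N\ge4q$ and
\[
S(\delta+3q^3/N)\le(2q)^{-cq}.
\]
Sum the bound of Lemma~\ref{lemma:small} over all isomorphism types of graphs with at
most $q$ vertices. By averaging, there is a seed $\omega$ such that
\[
\Pr_x\big[(H,x)\text{ fails under }\omega\big]\le(2q)^{-cq}
\]
for all these graphs $H$ simultaneously. Fix this seed. From now on $N$, $t$, $q$ and
$\omega$ are constants.

Let $G$ be an input graph of any size $n$. For $K\in\KK$, let $E_K$ be the event that
$(G[K],x|_K)$ fails under $\omega$. It is specified by $G[K]$, and
$\Pr[E_K]\le(2q)^{-cq}\le p_K$. By Theorem~\ref{thm:lll} and
Proposition~\ref{prop:seq}, a deterministic \volume\ algorithm with $O(\log^* n)$ probes
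evaluates a function $x:V(G)\to[N]$ that avoids every $E_K$. By
Lemma~\ref{lemma:witness}, the labeling $u\mapsto\simu_\omega(G,x,u)$ is valid. One
label requires at most $t$ probes and $1+\Delta t$ evaluations of $x$, which is
$O(\log^* n)$ probes in total.
\end{proof}

\begin{coro}\label{coro:gap}
Every LCL $\Pi$ satisfies exactly one of the following.
\begin{enumerate}
\item $\Pi$ has a deterministic \volume\ algorithm with $O(\log^* n)$ probes, and hence
also a deterministic \dlocal\ algorithm with $O(\log^* n)$ rounds.
\item For every fixed $0<\eps\le1$ and all sufficiently large $n$, every \clocal\
algorithm for $\Pi$ for size $n$ with error $n^{-\eps}$ makes
$\Omega(\log n/\log\log n)$ probes.
\end{enumerate}
\end{coro}
\begin{proof}
The alternatives exclude each other. If the first one fails, then
Theorem~\ref{thm:gap} shows that an algorithm for size $n$ with $t\ge1$ probes and error
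$n^{-\eps}$ must satisfy $(2t)^{Ct}>n^{\eps}/2$.
\end{proof}

\begin{rem}
The proof uses the correctness of \alg\ only on induced subgraphs of inputs, padded with
isolated vertices. So the corollary also holds within every graph class that is closed
under taking induced subgraphs and adding isolated vertices, such as forests or planar
graphs.
\end{rem}

\section{Word Problems and Their Encoding as LCLs}\label{sec:words}
Our two constructions are most easily described with labels that are words, of a length
chosen by the algorithm. This section converts such problems into LCLs. In the resulting
LCL, words of length $\ell$ can be written with $O(\ell)$ probes, whereas an algorithm
with $T$ rounds can only write words of length $O(T)$.

\paragraph{Definitions.}
Let $F$ be a finite set of pointer names. A \emph{pointer structure} $B$ consists of a
finite set of \emph{nodes}, a partial injection $f$ from nodes to nodes for each
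$f\in F$, and an infinite bit string $I(u)$ for each node $u$. It is \emph{connected} if
the pairs $\{u,f(u)\}$ form a connected graph on the nodes. The \emph{type} of $u$
records, for each $f\in F$, whether $f(u)$ is defined, whether $f^{-1}(u)$ is defined,
and whether $f(u)=u$. Let $F^+=F\cup\{\id\}$, where $\id$ is the identity map.

A \emph{word problem} $\WW$ consists of a finite alphabet $\Gamma$ and, for each
$f\in F^+$ and each type $\tau$, a regular language $L_{f,\tau}$ over
$(\{0,1\}\times\Gamma)^2$. A \emph{solution of width $\ell\ge1$} for $B$ assigns a word
$W(u)\in\Gamma^\ell$ to each node, subject to the following condition. Whenever $u$ has
type $\tau$ and $v=f(u)$ is defined, where $f\in F^+$, the word
\begin{equation}\label{eq:word}
\big(I(u)_p,\,W(u)_p,\,I(v)_p,\,W(v)_p\big)_{p=1,\dots,\ell}
\end{equation}
belongs to $L_{f,\tau}$. Constraints on a single node use $f=\id$.

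A word may have a constant number of tracks. We write a subset of $[\ell]$ as a binary
track, and a number in $[\ell]$ as a singleton set. Equality of tracks and the relations
$i=1$, $i=\ell$, $j=i+1$, $i\in Z$ and $Z'=Z\cup\{i\}$ are then regular. So are their
Boolean combinations.

\paragraph{Inputs of the LCL $\Pi(\WW)$.}
Let $R$ be a new pointer name, and let $\Delta=2|F|+2$. The input labels are $0$, $1$,
$\bot$, and $(f,\mathrm{out})$, $(f,\mathrm{in})$ for $f\in F\cup\{R\}$. Vertices labeled
$0$ or $1$ are called \emph{cells}. An \emph{$f$-arc} from a cell $w$ to a cell $w'$ is a
walk $w,y,y',w'$ in which
\begin{itemize}
\item $y$ and $y'$, the \emph{connectors}, have degree two;
\item $y$ is the unique neighbor of $w$ labeled $(f,\mathrm{out})$, and $y'$ is the
unique neighbor of $w'$ labeled $(f,\mathrm{in})$.
\end{itemize}
We allow $w=w'$, and we write $f(w)=w'$. In every labeled graph $G$ this defines partial
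injections on the cells. They can be evaluated in both directions with $O(1)$ probes.

A \emph{head} is a cell on which $R^{-1}$ is undefined. The \emph{row} of a head $u$
consists of $u[1]=u$ and the cells $u[p+1]=R(u[p])$, for as long as they are defined.
Since $R$ is injective, a row does not repeat a cell, and different rows are disjoint.
The graph $G$ defines a pointer structure $B(G)$. Its nodes are the heads, its pointers
are the arcs between heads, and $I(u)_p$ is the input label of $u[p]$, or $0$ if $u[p]$
does not exist.

For $f\in F^+$, a cell $w$ is \emph{$f$-intact} if $f(R(w))$ and $R(f(w))$ are both
defined and equal and, in case $w$ is a head, $f(w)$ is a head too.

\paragraph{Outputs of the LCL $\Pi(\WW)$.}
Fix deterministic finite automata for the languages $L_{f,\tau}$, with disjoint state
sets. An output is either \emph{blank} or consists of a letter $\gamma\in\Gamma$, a
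parity bit, and a value $s_f$ for each $f\in F^+$. The value $s_f$ is an automaton state
or the symbol $\top$, which means ``exempt''. Only the outputs of cells are constrained.
\begin{itemize}
\item[(L1)] Every head is non-blank and has parity $1$. If a non-blank cell $w$ is not a
head, then $R^{-1}(w)$ is non-blank and has the opposite parity.
\item[(L2)] Let $w$ be a non-blank cell and let $f\in F^+$. Let $s$ be the initial state
for $L_{f,\tau}$ if $w$ is a head of type $\tau$ in $B(G)$, and let $s=s_f(R^{-1}(w))$
if $w$ is not a head. If $s=\top$ or $w$ is not $f$-intact, then $s_f(w)=\top$.
Otherwise $f(w)$ is non-blank, and $s_f(w)$ is the state reached from $s$ on the symbol
formed by the input labels and the letters of $w$ and $f(w)$.
\item[(L3)] If $w$ is non-blank, $s_f(w)\ne\top$ and $R(w)$ is blank, then $s_f(w)$ is
accepting and $R(f(w))$ is blank.
\end{itemize}
These conditions can be checked within a constant radius, so $\Pi(\WW)$ is an LCL.

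\begin{lemma}\label{lemma:upper}
Let $G$ be any input of $\Pi(\WW)$, and let $W$ be a solution of width $\ell$ for
$B(G)$. There is a valid labeling of $G$ in which each output can be computed from
$O(\ell)$ probes that follow edges, and from $O(1)$ values of $W$ at heads found by
these probes.
\end{lemma}
\begin{proof}
For each head $u$ and each $p\le\ell$ for which $u[p]$ exists, give $u[p]$ the letter
$W(u)_p$, the parity $p\bmod2$, and the values $s_f$ prescribed by (L2). All other
vertices are blank. Then (L1) holds.

We have $s_f(u[p])\ne\top$ exactly when $u[1],\dots,u[p]$ are all $f$-intact. In this
case $v=f(u)$ is a head, and $f(u[j])=v[j]$ for all $j\le p+1$ by induction on $j$. So
$f(u[p])$ is non-blank, as (L2) requires, and $s_f(u[p])$ is the state after the first
$p$ symbols of~\eqref{eq:word}. If in addition $R(u[p])$ is blank, then $p=\ell$. The
state is then accepting because $W$ is a solution, and $v[\ell+1]$ is blank. So (L3)
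holds.

To answer a query at a cell, follow $R^{-1}$ for at most $\ell-1$ steps. If no head is
reached, return blank. Otherwise the cell is $u[p]$ for a known $u$ and $p$. For each
$f$, test $u[1],\dots,u[p]$ for intactness. If they all pass, evaluate $W(f(u))$ and run
the automaton. Together with $W(u)$, this determines the output.
\end{proof}

For the converse direction, let $B$ be a pointer structure and let $T\ge0$. The graph
$G(B,T)$ has a cell $u[p]$ with label $I(u)_p$ for each node $u$ and each $p\in[T+3]$.
It has $R$-arcs from $u[p]$ to $u[p+1]$ for $p\le T+2$, and $f$-arcs from $u[p]$ to
$f(u)[p]$ for all $p$ whenever $f\in F$ is defined on $u$. Every arc has its own two
connectors. If $B$ has $b$ nodes, then $G(B,T)$ has $O(b(T+3))$ vertices.

\begin{lemma}\label{lemma:lower}
Consider a deterministic \dlocal\ algorithm that solves $\Pi(\WW)$ in $T$ rounds on all
instances of size $n$. Let $B$ be connected. Run the algorithm on an instance of size
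$n$ that consists of $G(B,T)$ and isolated vertices labeled $\bot$. Then the letters on
the non-blank cells of the rows form a solution for $B$ of some width $\ell\le T+2$.
\end{lemma}
\begin{proof}
Fix a node $u$. Form a second instance by relabeling with $\bot$ a connector of the arc
from $u[1]$ to $u[2]$. This makes $u[2]$ a head. The connector is at distance more than
$T$ from $u[T+3]$, so this cell has the same output in both instances. If it were
non-blank, then by (L1) its parity would be that of $T+3$ in the first instance and that
of $T+2$ in the second. Hence it is blank.

Return to the first instance. By (L1), the non-blank cells in the row of $u$ are
$u[1],\dots,u[\ell(u)]$ for some $1\le\ell(u)\le T+2$. If $f(u)$ is defined, all these
cells are $f$-intact, so none of them has $s_f=\top$. Then (L2) gives
$\ell(f(u))\ge\ell(u)$. Condition (L3) gives $\ell(f(u))\le\ell(u)$ and shows that the
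word~\eqref{eq:word} is accepted. Since $B$ is connected, all the lengths $\ell(u)$ are
equal.
\end{proof}

\section{An LCL of \clocal\ Complexity $\Theta(\log n/\log\log n)$}\label{sec:perm}
We now show that the bound of Corollary~\ref{coro:gap} is optimal.

\paragraph{Description of the Problem.}
The pointers are $\suc$, $\link$ and $\ptr$, and the strings $I(u)$ are ignored.
Informally, the first $\ell$ nodes of each $\suc$-path must spell a permutation of
$[\ell]$. Paths joined by $\link$ must spell the same permutation. Each path must also
exhibit a position at which its $\ptr$-pointers disagree with this permutation.

Formally, a word either declares its node \emph{inactive}, or declares it \emph{active}
and encodes numbers $\pos,g\in[\ell]$, a set $Z\subseteq[\ell]$, and a \emph{ticket}. The
ticket is either \emph{void} or a triple $(i,j,\theta)$, with $i,j\in[\ell]$ and a
\emph{tag} $\theta\in[\ell]^2$. An active node with ticket $(i,j,\theta)$ is a
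\emph{source} if $\pos=i$ and a \emph{target} if $\pos=j$. Every word must have this
format, and the following must hold.
\begin{itemize}
\item[(P1)] A node on which $\suc^{-1}$ is undefined is active, with $\pos=1$ and
$Z=\{g\}$.
\item[(P2)] If $u$ is active, $\pos(u)<\ell$ and $v=\suc(u)$ is defined, then $v$ is
active and has the same ticket as $u$. Moreover, $\pos(v)=\pos(u)+1$, $g(v)\notin Z(u)$
and $Z(v)=Z(u)\cup\{g(v)\}$.
\item[(P3)] The ticket of an active node with $\pos=\ell$ is not void.
\item[(P4)] If $u$ and $\link(u)$ are active and have the same $\pos$, then they have
the same $g$.
\item[(P5)] A source with ticket $(i,j,\theta)$ has $g=j$.
\item[(P6)] If $u$ is a source and $\ptr(u)$ is a target, then their tags differ.
\end{itemize}
Each condition is regular and concerns one node or the two ends of one pointer. So this
is a word problem. Let $\Pperm$ be the corresponding LCL.

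\begin{lemma}\label{lemma:perm upper}
For every constant $k\ge1$, $\Pperm$ has a \clocal\ algorithm with
$O(\log n/\log\log n)$ probes and error $n^{-k}$.
\end{lemma}
\begin{proof}
Identifiers have $\beta=\lceil\log(n+1)\rceil$ bits. Let $\ell$ be the least integer
with $\ell!\ge n^{k+1}$ and $\ell^2\ge2\beta$. Then $\ell=O(\log n/\log\log n)$, and we
may regard $[\beta]\times\{0,1\}$ as a set of tags. The seed is a uniformly random
permutation $\pi$ of $[\ell]$.

We define words on $B(G)$. Start at a node $u_1$ on which $\suc^{-1}$ is undefined, and
follow $\suc$ until $\ell$ nodes have been visited or $\suc$ is undefined. Call the
resulting sequence $u_1,u_2,\dots$ a \emph{site}. Since $\suc$ is injective, a site does
not repeat a node, and different sites are disjoint. Nodes outside sites are inactive.
The node $u_i$ of a site is active, with $\pos=i$, $g=\pi(i)$ and
$Z=\{\pi(1),\dots,\pi(i)\}$.

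All nodes of a site receive the same ticket. It is void if the site has fewer than
$\ell$ nodes. Call a site of $\ell$ nodes \emph{unlucky} if $\ptr(u_i)=u_{\pi(i)}$ for
all $i\in[\ell]$, and give it the void ticket too. In any other site, let $i$ be the
least index for which $\ptr(u_i)$ is undefined or differs from $u_{\pi(i)}$, and let
$j=\pi(i)$. Let $d$ be the first bit position at which the identifiers of $\ptr(u_i)$
and $u_j$ differ, or $d=1$ if $\ptr(u_i)$ is undefined. The ticket is $(i,j,\theta)$,
where
\[
\theta=\big(d,\ \text{the $d$th bit of the identifier of }u_j\big).
\]

A site is unlucky for at most one $\pi$. So with probability at least
$1-n/\ell!\ge1-n^{-k}$ no site is unlucky. In that case (P1)--(P5) hold by construction.
For (P6), let $u$ be a source with tag $(d,b)$, and let $v=\ptr(u)$ be a target with tag
$(d',b')$. By the choice of $d$, the $d$th bit of the identifier of $v$ is not $b$.
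Since $v$ is a target, its $d'$th bit is $b'$. Hence the tags differ.

To compute the word of a node, walk back at most $\ell-1$ steps to find the start of its
site, traverse the site, and evaluate $\ptr$ on each of its nodes. This takes $O(\ell)$
probes. The rest is a comparison of identifiers. Lemma~\ref{lemma:upper} completes the
proof.
\end{proof}

\begin{lemma}\label{lemma:perm lower}
Every deterministic \dlocal\ algorithm for $\Pperm$ needs $\Omega(n^{1/3})$ rounds.
\end{lemma}
\begin{proof}
Suppose that $T$ rounds suffice for size $n$, and put $D=T+2$. The graphs below have
$O(D^3)$ vertices. We assume that $n$ is at least their size, pad them to size $n$, and
derive a contradiction.

Let $B_0$ have the nodes $(s,i)\in[D]^2$. Let $\suc(s,i)=(s,i+1)$ for $i<D$, let
$\link(s,i)=(s+1,i)$ for $s<D$, and let $\ptr$ be undefined everywhere. By
Lemma~\ref{lemma:lower}, the algorithm produces a solution of some width $\ell\le D$. By
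(P1) and (P2), for $i\le\ell$ the node $(s,i)$ is active with $\pos=i$, and
$i\mapsto g(s,i)$ is a permutation of $[\ell]$. By (P4), it is the same permutation
$\pi$ for all $s$.

Obtain $B_1$ from $B_0$ by setting $\ptr(D,i)=(D,\pi(i))$ for $i\le\ell$. In the padded
graph, keep all identifiers and use padding vertices as the new connectors. Only these
vertices and cells in the rows of the nodes $(D,i)$ change. They are at distance more
than $T$ from the rows of the nodes $(1,i)$, so the outputs on the latter rows are
unchanged. The solution that the algorithm produces for $B_1$ therefore has width $\ell$
as well. By (P1), (P2) and (P4), it again has $g(s,i)=\pi(i)$ for all $s$ and all
$i\le\ell$.

By (P2) and (P3), the nodes $(D,1),\dots,(D,\ell)$ share a ticket $(i,j,\theta)$. The
node $(D,i)$ is a source, so $j=\pi(i)$ by (P5). But then $\ptr(D,i)=(D,j)$ is a target
with the same tag, which violates (P6).
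\end{proof}

\begin{theorem}\label{thm:perm}
The randomized \clocal\ complexity of $\Pperm$ is $\Theta(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lemma:perm upper}. Lemma~\ref{lemma:perm lower} excludes
the first alternative of Corollary~\ref{coro:gap}, so the second one holds.
\end{proof}

Thus $\Pperm$ has a randomized \clocal\ algorithm with $o(\log n)$ probes, but no
\clocal\ algorithm with $O(\log^* n)$ probes. This disproves
\cite[Conjecture~1.3]{BGR}.

\section{An LCL of Deterministic \volume\ Complexity $\Theta(\log n)$}\label{sec:key}
In our second problem, identifiers take the place of the random seed.

\paragraph{Description of the Problem.}
The pointers are $\up_0$, $\up_1$, $\up_2$ and $\cmp$. The \emph{index} of a node $u$ is
the least $k$ for which $\up_k(u)$ is defined, and its \emph{parent} is $\up_k(u)$. If
there is no such $k$, then $u$ has index $*$ and is its own parent. For a given width
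$\ell$, the \emph{level} $\lev(u)\in\{0,\dots,\ell\}$ is the number of leading zeros
among the first $\ell$ bits of $I(u)$. A word consists of a \emph{key} in $\{0,1\}^\ell$
and an \emph{address} in $\{0,1,2,*\}^\ell$. There are two constraints.
\begin{itemize}
\item[(K1)] Suppose that $u$ has index $k\ne*$ and parent $v$, and that
$\lev(v)=\lev(u)+1$. Then $u$ and $v$ have the same key, and the address of $u$ is the
address of $v$ with the letter in position $\lev(v)$ replaced by $k$.
\item[(K2)] If $v=\cmp(u)$ is defined, $v\ne u$ and $\lev(u)=\lev(v)=0$, then
$W(u)\ne W(v)$.
\end{itemize}
The type of $u$ determines its index and whether $\cmp(u)=u$. In (K1), position
$\lev(v)$ is the position of the first $1$ in $I(u)$. So both conditions are regular. Let
$\Pkey$ be the corresponding LCL.

\begin{lemma}\label{lemma:key upper}
$\Pkey$ has a deterministic \volume\ algorithm with $O(\log n)$ probes.
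\end{lemma}
\begin{proof}
Let $\ell=\lceil\log(n^a+1)\rceil$, so that an identifier fits into a key. Let $u$ be a
node of $B(G)$ of level $m$. Put $u_m=u$, and let $u_{j+1}$ be the parent of $u_j$ for
$m\le j<\ell$. The key of $u$ is the identifier of $u_\ell$. Its address has $*$ in
positions $1,\dots,m$, and the index of $u_j$ in position $j+1$ for $m\le j<\ell$.
Computing this word takes $O(\ell)$ probes, since we read the level of $u$ only, and not
the levels of its ancestors.

In the situation of (K1), the sequence of $v$ is $u_{m+1},\dots,u_\ell$, so (K1) holds.
For (K2), observe that a node $u$ of level $0$ can be recovered from its word. The key
determines $u_\ell$. The node $u_{j+1}$ and the index of $u_j$ determine $u_j$, because
each $\up_k$ is injective. So distinct nodes of level $0$ have distinct words. Now apply
Lemma~\ref{lemma:upper}.
\end{proof}

\begin{lemma}\label{lemma:key lower}
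Every deterministic \dlocal\ algorithm for $\Pkey$ needs $\Omega(\log n)$ rounds.
\end{lemma}
\begin{proof}
Suppose that $T$ rounds suffice for size $n$, and put $D=T+2$. We build a structure $B$
with one complete ternary tree of height $D$ for each $z\in\ZZ_3^D$. Its nodes are the
triples $(z,j,y)$ with $z,y\in\ZZ_3^D$, $0\le j\le D$ and $y_1=\dots=y_j=0$. The string
$I(z,j,y)$ consists of $j$ zeros followed by ones. For $j<D$ and $k=y_{j+1}$, let
$\up_k(z,j,y)=(z,j+1,y')$, where $y'$ is $y$ with coordinate $j+1$ set to zero. Finally,
let
\[
\cmp(z,0,y)=(z+y,0,y).
\]
No other pointers are defined. All these maps are injective, and $B$ is connected. It has
at most $2\cdot9^D$ nodes, so $G(B,T)$ has $O(D\,9^D)$ vertices. If $n$ is at least this
size, then Lemma~\ref{lemma:lower} yields a solution for $B$ of some width $\ell\le D$.
It suffices to show that no such solution exists.

Let $Y$ be the subgroup of vectors supported on the first $\ell$ coordinates, and let
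$y\in Y$. After $\ell$ parent steps, $(z,0,y)$ reaches $(z,\ell,0)$, and (K1) applies to
each of these steps. Hence $(z,0,y)$ has the key of $(z,\ell,0)$ and the address
$(y_1,\dots,y_\ell)$.

There are $2^\ell$ keys and $|Y|=3^\ell$. So there are distinct $z,z'\in Y$ for which
$(z,\ell,0)$ and $(z',\ell,0)$ have the same key. Take $y=z'-z\in Y$. Then $(z,0,y)$ and
$\cmp(z,0,y)=(z',0,y)$ are distinct nodes of level $0$ with the same word. This violates
(K2).
\end{proof}

\noindent
Since a \volume\ algorithm with $t$ probes runs in $t$ rounds, the two lemmas give the
following theorem.

\begin{theorem}\label{thm:key}
For every polynomial range $[n^a]$ of identifiers, the deterministic \volume\ complexity
of $\Pkey$ is $\Theta(\log n)$.
\end{theorem}

\section{Discussion}
Below $\log n/\log\log n$ probes, neither randomness nor remote probes enlarge the class
of LCLs that can be solved with a coloring and a greedy scan. At $\log n/\log\log n$
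probes, shared randomness does enlarge it. The proof of Theorem~\ref{thm:gap} loses a
factor $2^{\Theta(t\log t)}$ in two places. The first is the choice of one seed for all
small graphs, and Theorem~\ref{thm:perm} shows that this loss is unavoidable. The second
is the local lemma.

Algorithms without a shared seed incur only the second loss. We leave open whether the
gap extends to $\log n$ for randomized \volume\ algorithms and for deterministic
\clocal\ algorithms. The natural route is to ask whether connected events of probability
$2^{-C|K|}$, for a sufficiently large $C=C(\Delta)$, can always be avoided with
$O(\log^* n)$ probes.

The constant hidden in the $O(\log^* n)$ bound of Theorem~\ref{thm:gap} depends on the
problem and on the given algorithm, and it can be very large. Our results do not address
how the probe complexity of deterministic algorithms must grow with $\Delta$.

\end{document}
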